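\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[The draw-down Parisian exit formula]{An elementary proof of the
draw-down Parisian exit formula for spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Wang and Zhou for the two-sided exit
problem of a spectrally negative L\'evy process with draw-down Parisian ruin.
Splitting the path at its last failure reduces the problem to finding a mean
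number of failures. Only the strong Markov property and the classical exit and
resolvent identities are needed. The proof uses no excursion measure, no change
of measure and no earlier result on Parisian ruin, and it treats bounded and
unbounded variation together. As applications, we recover the formula without a
lower boundary and the recursion for moments of discounted dividends.
\end{abstract}

\maketitle

\section{Introduction}

Parisian ruin is declared when a surplus process has been negative for an
unbroken period longer than a given delay $r$. The idea comes from the barrier
options of Chesney et al.\ (1997). For spectrally negative L\'evy processes, the
probability of Parisian ruin was found by Czarna and Palmowski (2011) and put in
compact form by Loeffen et al.\ (2013). Czarna and Renaud (2016) added a lower
level at which ruin is immediate.

A draw-down time is a passage time below a level that moves with the running
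supremum; see Lehoczky (1977) for diffusions and Li et al.\ (2017) for
spectrally negative L\'evy processes. Wang and Zhou (2019) let both the Parisian
level and the level of immediate ruin move in this way. Their Theorem 4.1 solves
the resulting two-sided exit problem, and it is the subject of this paper. Their
proof takes the case of fixed levels from Theorem 1 of Czarna and Renaud (2016).
It then passes to moving levels through the Poisson point process of excursions
from the supremum, and introduces discounting by an exponential change of
measure.

The main difficulty lies in the case of fixed levels, because a path of
unbounded variation goes below zero infinitely often in a finite time. The usual
remedy in Parisian problems is to treat bounded variation first and then to
approximate. This is done in Loeffen et al.\ (2013), and also in Lkabous and
Palmowski (2024), who regard the successive negative periods as geometric
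trials. Li et al.\ (2018) use a hybrid observation scheme instead. The closest
result to our Proposition \ref{p:fixed} is in Li and Zhou (2023). For unbounded
variation they obtain it without approximation, from the excursion measure away
from zero and from identities for weighted occupation times.

Our proof applies one observation twice: if the process starts afresh after each
failure, then splitting the path at the \emph{last} failure gives a linear
equation for the survival probability. For fixed levels we count only the
negative periods longer than $r$, which are finite in number for every type of
path. The Laplace transform in $r$ of their mean number is a single integral
against the classical resolvent density. For moving levels we count the values
of the supremum at which a failure occurs, and the equation becomes $G'=\rho G$.
The theorem follows for all Borel draw-down functions, with no assumption on the
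mean of the process or on the smoothness of its scale functions.

Several ingredients are borrowed. The last-exit decomposition is the classical
device which shows that the escape probability of a Markov chain is the
reciprocal of its Green function. Taking a Laplace transform in the delay follows
Loeffen et al.\ (2013) and Czarna and Renaud (2016). Identifying the failure rate
by specializing to fixed levels is the idea of Wang and Zhou (2019). For
draw-down times without delay, a different way of avoiding excursion theory,
based on pathwise bounds, is due to Landriault et al.\ (2017).

Section 2 collects notation and the three identities that we quote. Section 3
contains two computations of means, and Section 4 the theorem and its proof. In
Section 5 we deduce Corollary 4.1 and Theorem 4.4 of Wang and Zhou (2019). Their
results on the position at ruin and on the potential measure are not discussed.

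\section{Preliminaries on spectrally negative L\'evy processes and draw-down
Parisian ruin}

Let $X$ be a spectrally negative L\'evy process with non-monotone paths, and give
it the usual augmented filtration. Its law when started at $x$ is $\PP_x$, and
$\PP:=\PP_0$. Put $\bar X(t):=\sup_{s\le t}X(s)$ and
\[
\tau_a^+:=\inf\{t\ge0:X(t)>a\},\qquad \tau_a^-:=\inf\{t\ge0:X(t)<a\}.
\]
As there are no positive jumps, $\bar X$ is continuous, and
$X(\tau_a^+)=\bar X(\tau_a^+)=a$ whenever $a\ge X(0)$ and $\tau_a^+<\infty$. We
use the conventions $\inf\emptyset=\infty$, $\sup\emptyset=0$ and
$\e^{-q\infty}=0$, the last one also for $q=0$.

Let $\psi(\theta):=\ln\EE(\e^{\theta X(1)})$, and for $q\ge0$ let $\Phi_q$ be the
largest root of $\psi(\theta)=q$. The scale function $W^{(q)}$ vanishes on
$(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has
Laplace transform $1/(\psi(\theta)-q)$ for $\theta>\Phi_q$. We quote the following
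from Theorems 3.12, 8.1 and 8.7 of Kyprianou (2014). For $c<a$ and $x,v\in[c,a]$,
\begin{gather}
\EE_x\big(\e^{-q\tau_a^+}\big)=\e^{-\Phi_q(a-x)},\label{one}\\
\EE_x\big(\e^{-q\tau_a^+};\tau_a^+<\tau_c^-\big)
 =\frac{W^{(q)}(x-c)}{W^{(q)}(a-c)},\label{two}\\
\begin{aligned}
&\int_0^\infty\e^{-qt}\,\PP_x\big(X(t)\in\mathrm{d}v,\
   t<\tau_a^+\wedge\tau_c^-\big)\dd t\\
&\qquad=\Big(\frac{W^{(q)}(x-c)W^{(q)}(a-v)}{W^{(q)}(a-c)}-W^{(q)}(x-v)\Big)\dd v.
\end{aligned}\label{res}
\end{gather}
By \eqref{one} and monotonicity, $\PP_x$-a.s.\ we have $\tau_x^+=0$ and, for fixed
$b>x$, $\tau_c^+\uparrow\tau_b^+$ as $c\uparrow b$. Hence, for each $b\ge x$,
\begin{equation}\label{touch}
\inf\{t\ge0:\bar X(t)\ge b\}=\tau_b^+\qquad\PP_x\text{-a.s.}
\end{equation}

Comparing Laplace transforms gives, for $\theta>0$,
\begin{equation}\label{conv}
\theta\int_0^yW^{(q)}(y-w)W^{(\theta+q)}(w)\dd w=W^{(\theta+q)}(y)-W^{(q)}(y).
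\end{equation}
So the auxiliary scale function of Wang and Zhou (2019) has two equivalent forms:
\begin{equation}\label{Wy}
\begin{aligned}
W_y^{(\theta+q,-\theta)}(z+y)
&:=W^{(\theta+q)}(z+y)-\theta\int_y^{z+y}W^{(q)}(z+y-w)W^{(\theta+q)}(w)\dd w\\
&\phantom{:}=W^{(q)}(z+y)+\theta\int_0^{y}W^{(q)}(z+y-w)W^{(\theta+q)}(w)\dd w.
\end{aligned}
\end{equation}

A draw-down function is a Borel function $\xi$ such that
$\bar\xi(w):=w-\xi(w)>0$ on the range considered. Given draw-down functions $\xi$,
$\eta$ and a delay $r>0$, define
\begin{gather*}
\tau_\eta:=\inf\{t\ge0:X(t)<\eta(\bar X(t))\},\\
\kappa_r^\xi:=\inf\{t>r:t-g_t^\xi>r\},\qquad
g_t^\xi:=\sup\{s\le t:X(s)\ge\xi(\bar X(s))\}.
\end{gather*}
The choice $\xi\equiv0$ gives the ordinary Parisian ruin time $\kappa_r$.

The exit problem at $a$ places no condition on $\eta$ above $a$. We therefore read
$\tau_a^+<\tau_\eta$ as saying that $\tau_a^+<\infty$ and $X\ge\eta(\bar X)$ on
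$[0,\tau_a^+]$. This agrees a.s.\ with the literal inequality if
$\PP_a(\tau_\eta>0)=1$, for instance if $\eta$ is right-continuous at $a$. By the
zero--one law the only other case is $\PP_a(\tau_\eta=0)=1$, and then the literal
event is null.

\section{Long sojourns below zero and deep falls from the supremum}

Fix $q\ge0$. For $z,y,r>0$ define
\begin{equation}\label{defH}
\frac{1}{H(z,y,r)}:=\EE\big(\e^{-q\tau_z^+};\ \tau_z^+<\kappa_r\wedge\tau_{-y}^-\big).
\end{equation}
Our first proposition determines $H$, and so settles the case of fixed levels.

\begin{prop}\label{p:fixed}
The function $H$ is finite and right-continuous in $r$, and for $\theta>0$,
\begin{equation}\label{LH}
\int_0^\infty\e^{-\theta r}H(z,y,r)\dd r
=\frac{W_y^{(\theta+q,-\theta)}(z+y)}{\theta\,W^{(\theta+q)}(y)}.
\end{equation}
\end{prop}

\begin{proof}
A \emph{sojourn} is a maximal time interval on which $X<0$. Call it \emph{long} if
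its endpoints $g<d$ satisfy $d-g>r$. When $\tau_z^+$ is finite, the inequality
$\tau_z^+<\kappa_r$ says that no sojourn before $\tau_z^+$ is long. In particular,
the expectation in \eqref{defH} is right-continuous in $r$.

Let $T:=\tau_z^+\wedge\tau_{-y}^-$ and $d_0:=0$. Let $d_k$, $k\ge1$, be the right
endpoint of the $k$-th long sojourn, or $\infty$ if there is none. Each $d_k$ is a
stopping time, and $X(d_k)=0$ when $d_k<\infty$. On $\{\tau_z^+<\tau_{-y}^-\}$
there is exactly one $k\ge0$ with $d_k<T<d_{k+1}$. By \eqref{two} and the strong
Markov property at $d_k$,
\begin{equation}\label{last1}
\frac{W^{(q)}(y)}{W^{(q)}(z+y)}
=\sum_{k\ge0}\EE\big(\e^{-qd_k};d_k<T\big)\,\frac1{H(z,y,r)}
=\frac{1+m(r)}{H(z,y,r)},
\end{equation}
where
\[
m(r):=\EE\Big(\sum_{\text{sojourns}}\e^{-qd}\,\ind_{\{d<T,\ d-g>r\}}\Big).
\]
The left side of \eqref{last1} is positive, so $H$ is finite.

For each sojourn with $d<\infty$ we have
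\[
\int_0^\infty\e^{-\theta r}\ind_{\{d-g>r\}}\dd r=\int_g^d\e^{-\theta(d-t)}\dd t .
\]
Thus the Laplace transform turns the sum over sojourns into an integral over time.
Write $d(t)$ for the end of the sojourn containing $t$. Then
\begin{align*}
&\int_0^\infty\e^{-\theta r}m(r)\dd r
=\EE\int_0^T\e^{-qt}\ind_{\{X(t)<0\}}\,
   \e^{-(\theta+q)(d(t)-t)}\ind_{\{d(t)<T\}}\dd t\\
&\quad=\EE\int_0^T\e^{-qt}\ind_{\{X(t)<0\}}\,
   \frac{W^{(\theta+q)}(X(t)+y)}{W^{(\theta+q)}(y)}\dd t\\
&\quad=\int_0^y\Big(\frac{W^{(q)}(y)W^{(q)}(z+y-w)}{W^{(q)}(z+y)}-W^{(q)}(y-w)\Big)
   \frac{W^{(\theta+q)}(w)}{W^{(\theta+q)}(y)}\dd w .
\end{align*}
The second equality is the Markov property at $t$, with \eqref{touch} and
\eqref{two}. The third is \eqref{res} with $v=w-y$. By \eqref{conv}, the
subtracted term integrates to
$1/\theta-W^{(q)}(y)/(\theta W^{(\theta+q)}(y))$. Using the second form in
\eqref{Wy}, we obtain
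\begin{equation}\label{Lm}
\int_0^\infty\e^{-\theta r}(1+m(r))\dd r
=\frac{W^{(q)}(y)}{W^{(q)}(z+y)}\cdot
 \frac{W_y^{(\theta+q,-\theta)}(z+y)}{\theta\,W^{(\theta+q)}(y)} .
\end{equation}
Together with \eqref{last1}, this is \eqref{LH}.
\end{proof}

Now fix $r$ as well. For a level $w\ge X(0)$ with $\tau_w^+<\infty$, the set
$J_w:=\{t:\bar X(t)=w\}$ is a compact interval ending at $\tau_w^+$. Put
\[
A_w:=\sup_{t\in J_w}\,(w-X(t)),\qquad
B_w:=\sup_{[u,v]\subset J_w,\ v-u>r}\ \inf_{t\in[u,v]}\,(w-X(t)).
\]
So $A_w$ is the depth of the fall from $w$, and $B_w\le A_w$ is the depth that is
maintained for longer than $r$.

Let $\delta>0$. Since paths are c\`adl\`ag, only finitely many levels with
$A_w>\delta$ are passed in a bounded time. If we select some of them by a Borel
condition on $(w,A_w,B_w)$, we can therefore list them as $w_1<w_2<\cdots$. Each
$\tau_{w_k}^+$ is a stopping time, because
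$\{\tau_{w_k}^+<t\}=\{w_k<\bar X(t)\}$ and the pairs $(A_w,B_w)$ with
$w<\bar X(t)$ are known at time $t$. At $\tau_{w_k}^+$ the process starts afresh
from $X=\bar X=w_k$.

The next proposition says that, suitably weighted, the falls are spread uniformly
over the levels.

\begin{prop}\label{p:levels}
There is a measure $\mu$ on $\{(\alpha,\beta):\alpha>0,\ 0\le\beta\le\alpha\}$,
finite on $\{\alpha>\delta\}$ for each $\delta>0$, such that for all $x$ and all
Borel $f\ge0$,
\[
\EE_x\Big(\sum_{w>x,\ A_w>0}\e^{\Phi_q(w-x)-q\tau_w^+}f(w,A_w,B_w)\Big)
=\int_x^\infty\!\!\int f(w,\alpha,\beta)\,\mu(\mathrm{d}\alpha,\mathrm{d}\beta)\dd w .
\]
\end{prop}

\begin{proof}
By spatial homogeneity we may take $x=0$. The left side is the integral of $f$
against a measure $M$. For a Borel set $C\subset\{\alpha>\delta\}$ let
$N(s):=M((0,s]\times C)$. Since $\EE(\e^{\Phi_qs-q\tau_s^+})=1$, the strong Markov
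property at $\tau_s^+$ gives $N(s+t)=N(s)+N(t)$.

A level $w\le\delta/2$ with $A_w>\delta$ requires a visit below $-\delta/2$ before
$\tau_{\delta/2}^+$. By \eqref{two}, from any point of $[0,\delta/2]$ such a visit
has probability at most $1-W^{(0)}(\delta/2)/W^{(0)}(\delta)<1$. Restarting after
each such level, we see that their number has a geometric tail, so
$N(\delta/2)<\infty$. Being finite, monotone and additive, $N$ is linear. Hence $M$
is the product of Lebesgue measure and $\mu:=M((0,1]\times\cdot\,)$.
\end{proof}

\section{Main result}

The following is Theorem 4.1 of Wang and Zhou (2019). They assume differentiability
where it is needed. We use right derivatives, so that no such assumption is
required.

\begin{thm}\label{main}
Let $q\ge0$, $r>0$ and $x<a$, and let $\xi,\eta$ be draw-down functions with
$\eta(w)<\xi(w)<w$ for $w\in[x,a]$. The function $H$ has everywhere a right
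derivative $H'$ in its first argument, and
\begin{equation}\label{exit}
\EE_x\big(\e^{-q\tau_a^+};\ \tau_a^+<\kappa_r^\xi\wedge\tau_\eta\big)
=\exp\Big(-\int_x^a
\frac{H'(\bar\xi(w),\xi(w)-\eta(w),r)}{H(\bar\xi(w),\xi(w)-\eta(w),r)}\dd w\Big).
\end{equation}
Moreover,
\begin{equation}\label{split}
H(z,y,r)=W^{(q)}(z)\,\phi_{\Phi_q}(y,r)+\chi^{(q)}(z,y,r),
\end{equation}
where $\phi_{\Phi_q}$ and $\chi^{(q)}$ are the right-continuous functions of $r$
with Laplace transforms
\begin{align*}
\int_0^\infty\e^{-\theta r}\phi_{\Phi_q}(y,r)\dd r
&=\frac{K_\theta(y)}{\theta\,W^{(\theta+q)}(y)},\\
\int_0^\infty\e^{-\theta r}\chi^{(q)}(z,y,r)\dd r
&=\frac{W_y^{(\theta+q,-\theta)}(z+y)-W^{(q)}(z)K_\theta(y)}
       {\theta\,W^{(\theta+q)}(y)},
\end{align*}
and
$K_\theta(y):=\e^{\Phi_qy}\big(1+\theta\int_0^y\e^{-\Phi_qw}W^{(\theta+q)}(w)\dd w\big)$.
\end{thm}

\begin{proof}
Write $y(w):=\xi(w)-\eta(w)$. Call a level $w$ \emph{bad} if
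\[
B_w\vee(A_w-y(w))>\bar\xi(w),
\]
and for $z,y>0$ put
\[
\rho(z,y):=\mu\{(\alpha,\beta):\beta\vee(\alpha-y)>z\}.
\]
This is a Borel function bounded by $\mu\{\alpha>z\}$. As the tail of a measure, it
is nonincreasing and right-continuous in $z$.

\emph{Step 1: survival means that no level in $(x,a]$ is bad.}
We work $\PP_x$-a.s.\ on $\{\tau_a^+<\infty\}$, and note that $J_x=\{0\}$. The
inequality $\tau_a^+<\tau_\eta$ fails exactly when $A_w>w-\eta(w)=\bar\xi(w)+y(w)$
for some $w\in(x,a]$.

The inequality $\tau_a^+<\kappa_r^\xi$ fails exactly when $X<\xi(\bar X)$ on some
interval $[u,v]\subset[0,\tau_a^+]$ with $v-u>r$, and we may take $u,v$ rational.
On such an interval $X<\bar X$, so $\bar X$ has a constant value $w$. By the Markov
property at $u$ and \eqref{touch}, $X$ a.s.\ cannot come arbitrarily close to
$\xi(w)$ during $[u,v]$ without reaching it. Hence $B_w>\bar\xi(w)$. Conversely,
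$B_w>\bar\xi(w)$ provides such an interval.

\emph{Step 2: the last bad level.} For $s\in[x,a]$ let
\[
G(s):=\EE_s\big(\e^{\Phi_q(a-s)-q\tau_a^+};\ \text{no level in $(s,a]$ is bad}\big).
\]
By \eqref{one} and the strong Markov property, $G$ is nondecreasing and $G(a)=1$.
Suppose first that $\bar\xi\ge\delta>0$ on $[x,a]$. Then bad levels have
$A_w>\delta$, so on $\{\tau_a^+<\infty\}$ either there is none in $(s,a]$ or there
is a last one. List the bad levels in $(s,a]$ as $w_1<w_2<\cdots$. Applying
\eqref{one}, the strong Markov property at $\tau_{w_k}^+$ and Proposition
\ref{p:levels}, we get
\begin{align*}
1&=G(s)+\EE_s\Big(\sum_k\e^{\Phi_q(w_k-s)-q\tau_{w_k}^+}G(w_k)\Big)\\
 &=G(s)+\int_s^a\rho(\bar\xi(w),y(w))\,G(w)\dd w .
\end{align*}
This linear equation has a bounded coefficient, and its solution gives
\begin{equation}\label{G}
G(x)=\exp\Big(-\int_x^a\rho(\bar\xi(w),y(w))\dd w\Big).
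\end{equation}
In general, apply \eqref{G} to $\xi-\delta$ and $\eta-\delta$, which leaves $y(w)$
unchanged, and let $\delta\downarrow0$. The set of bad levels increases to the
original one, and $\rho(\bar\xi(w)+\delta,y(w))$ increases to
$\rho(\bar\xi(w),y(w))$. So \eqref{G} always holds, with $\e^{-\infty}=0$. By
Step~1,
\begin{equation}\label{rate}
\EE_x\big(\e^{-q\tau_a^+};\ \tau_a^+<\kappa_r^\xi\wedge\tau_\eta\big)
=\exp\Big(-\int_x^a\big(\Phi_q+\rho(\bar\xi(w),y(w))\big)\dd w\Big).
\end{equation}

\emph{Step 3: the rate.} Use \eqref{rate} with $\xi\equiv0$, $\eta\equiv-y$ and
arbitrary $0<x<a$. By \eqref{defH} and the strong Markov property at $\tau_x^+$,
its left side is then $H(x,y,r)/H(a,y,r)$. Thus
\[
\ln H(a,y,r)-\ln H(x,y,r)=\int_x^a\big(\Phi_q+\rho(z,y)\big)\dd z .
\]
The integrand is right-continuous, so $H'(z,y,r)/H(z,y,r)=\Phi_q+\rho(z,y)$ for
\emph{every} $z,y>0$. Substituting this in \eqref{rate} gives \eqref{exit}.

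Finally, by \eqref{LH} the two sides of \eqref{split} have the same Laplace
transform in $r$. Both are right-continuous, so they are equal.
\end{proof}

\begin{rem}
Only the sum \eqref{split} enters \eqref{exit}, but the existence of its two terms
can also be read from Section 3. Letting $c\to-\infty$ in \eqref{two} shows that,
for $u\ge0$,
\begin{equation}\label{ratio}
W^{(q)}(s-u)/W^{(q)}(s)\uparrow\e^{-\Phi_qu}\quad\text{as }s\uparrow\infty .
\end{equation}
As $z\uparrow\infty$, the function $m$ in \eqref{last1} increases to a limit
$m_\infty$, which is again nonincreasing and right-continuous. By \eqref{Lm},
\eqref{Wy} and \eqref{ratio}, the function
$\e^{\Phi_qy}(1+m_\infty(r))/W^{(q)}(y)$ has the transform required of
$\phi_{\Phi_q}(y,r)$. Then $H-W^{(q)}\phi_{\Phi_q}$ has the transform required of
$\chi^{(q)}$.
\end{rem}

\begin{rem}
Proposition \ref{p:levels} and Step 2 take the place of the exponential formula for
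the excursion process, which Wang and Zhou (2019) use. A reader who prefers It\^o's
theory can obtain \eqref{rate} from that formula. The only remaining work is then
Proposition \ref{p:fixed} and Step 3.
\end{rem}

\section{Applications to Parisian ruin without a lower boundary and to dividends}

For $z>0$ put
\[
\ell_r^{(q)}(z):=\int_0^\infty W^{(q)}(z+u)\,\frac ur\,\PP(X(r)\in\mathrm{d}u).
\]
Removing the boundary $\eta$ gives Corollary 4.1 of Wang and Zhou (2019). Primes
again denote right derivatives.

\begin{cor}\label{c:inf}
For $q\ge0$, $r>0$, $x<a$ and any draw-down function $\xi$,
\[
\EE_x\big(\e^{-q\tau_a^+};\ \tau_a^+<\kappa_r^\xi\big)
=\exp\Big(-\int_x^a\frac{\ell_r^{(q)\prime}(\bar\xi(w))}{\ell_r^{(q)}(\bar\xi(w))}\dd w\Big).
\]
\end{cor}

\begin{proof}
Steps 1--3 apply unchanged with $\eta\equiv-\infty$ and $y=\infty$. It is therefore
enough to show that $H(z,\infty,r)=\e^{-qr}\ell_r^{(q)}(z)$. We have
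$H(z,y,r)\downarrow H(z,\infty,r)$ as $y\uparrow\infty$, and the right side of
\eqref{LH} equals
\[
\frac{W^{(q)}(z+y)}{\theta\,W^{(\theta+q)}(y)}
+\int_0^yW^{(q)}(z+u)\frac{W^{(\theta+q)}(y-u)}{W^{(\theta+q)}(y)}\dd u .
\]
By \eqref{ratio}, $W^{(q)}$ and $W^{(\theta+q)}$ grow at the exponential rates
$\Phi_q<\Phi_{\theta+q}$, so the first term tends to zero. The second increases to
\[
\int_0^\infty W^{(q)}(z+u)\,\e^{-\Phi_{\theta+q}u}\dd u
=\int_0^\infty\e^{-(\theta+q)r}\ell_r^{(q)}(z)\dd r .
\]
Here, as in Loeffen et al.\ (2013), we used \eqref{one} and Kendall's identity
$r\,\PP(\tau_u^+\in\mathrm{d}r)\dd u=u\,\PP(X(r)\in\mathrm{d}u)\dd r$ for $u,r>0$;
see Corollary VII.3 of Bertoin (1996). The function $H(z,\infty,\cdot)$ is
right-continuous for the same reason as $H(z,y,\cdot)$. The function
$r\mapsto\ell_r^{(q)}(z)$ is continuous by dominated convergence, since $\bar X(t)$
has all exponential moments. Uniqueness of Laplace transforms completes the proof.
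\end{proof}

For $x\le b$, let
$D_b:=\int_0^{\kappa_r^\xi}\e^{-qt}\dd\big((\bar X(t)-b)\vee0\big)$ be the
discounted dividends paid above $b$. Put $V_k^\xi(x;b):=\EE_x(D_b^k)$ and
$V_k(x):=V_k^\xi(x;x)$, with $V_0\equiv1$. The next result is Theorem 4.4 of Wang
and Zhou (2019). The proof extends to all $k$ the change of variable that they use
for $k=1$.

\begin{cor}
For $q\ge0$, $k\ge1$ and $x\le b$,
\[
V_k^\xi(x;b)=\int_b^\infty kV_{k-1}(z)
\exp\Big(-\int_x^z\frac{\ell_r^{(kq)\prime}(\bar\xi(w))}{\ell_r^{(kq)}(\bar\xi(w))}\dd w\Big)\dd z .
\]
\end{cor}

\begin{proof}
The substitution $z=\bar X(t)$ gives
$D_b=\int_b^\infty\e^{-q\tau_z^+}\ind_{\{\tau_z^+<\kappa_r^\xi\}}\dd z$. Hence
\[
D_b^k=k\int_b^\infty\e^{-q\tau_z^+}\ind_{\{\tau_z^+<\kappa_r^\xi\}}D_z^{k-1}\dd z .
\]
By the strong Markov property at $\tau_z^+$, the integrand has mean
$\EE_x(\e^{-kq\tau_z^+};\tau_z^+<\kappa_r^\xi)\,V_{k-1}(z)$. Now apply Corollary
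\ref{c:inf} with $kq$ in place of $q$.
\end{proof}

\end{document}
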